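# Flows of quasimonotone vector fields beyond bounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lions and Seeger constructed an almost everywhere unique flow for vector fields with $\partial_jb^i\ge-C(t)\delta_{ij}$. We replace the $d$ diagonal bounds by one lower bound on the divergence, and the coordinate order by an arbitrary cone order. The resulting class is not contained in $BV$ or $BD$. Trajectories are unique outside countably many Lipschitz hypersurfaces, stable under weak convergence of the field, and essentially disjoint. This gives the renormalization property left open by Lions and Seeger. With no assumption on the divergence, we prove forward and backward uniqueness of nonnegative $L^2$ solutions of the continuity equation, and show that uniqueness fails in weak $L^2$.

## 1. Introduction

Let $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ be Borel, with
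$$|b(t,x)|\le\beta(t)(1+|x|),\qquad \beta\in L^1(0,T).\tag{G}$$
We study the ODE $\dot\gamma=b(t,\gamma)$, the transport equation $\partial_tu+b\cdot\nabla u=0$, and the continuity equation
$$\partial_t\mu+\operatorname{div}(b\mu)=0.\tag{CE}$$
A *solution* of (CE) is a vaguely continuous family of Radon measures satisfying (CE) in distributions. A *regular Lagrangian flow* is a family of integral curves, one from almost every point, that pushes Lebesgue measure $\mathcal L$ forward to measures bounded by $C\mathcal L$.

### 1.1 Known results

Lions and Seeger [LS1, Theorems 1.1 and 1.2] assume
$$\partial_jb^i\ge-C(t)\delta_{ij}\quad\text{for all }i,j,\qquad C\in L^1(0,T).\tag{LS}$$
They prove that trajectories are unique for almost every initial point and form a regular Lagrangian flow $\phi$, stable under regularization. They deduce a Lebesgue-space theory for the two PDEs, with stochastic analogues. Their Section 4 leaves three questions open:

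1. Does the renormalization identity $|\phi_\#f|=\phi_\#|f|$ hold?
2. Can the transport solution with arbitrary $L^p_{\rm loc}$ data be characterized without using the flow or approximations?
3. Do regularized solutions of (CE) converge strongly?

The strongest related results I know are as follows.

* **Regular Lagrangian flows.** The theory of [DL, A] was extended to nearly incompressible $BV$ fields in [BB]. Ambrosio, Bianchini, Renzi and Vitillaro [ABRV] relax this to one-sided compression bounds, which allow singular divergence. They prove uniqueness of bounded nonnegative solutions for $BV$ fields, and for $SBD$ fields with some time regularity. They also derive essential disjointness of characteristics from forward and backward uniqueness. For Sobolev fields, sharp uniqueness classes are found in [CS, H].
* **Almost everywhere uniqueness among all trajectories.** This stronger property holds for one-sided Lipschitz fields (see [LS2]), for $W^{1,p}$ with $p>d$ [CC], and for $\nabla b\in L^{d,1}$ [BCD]. The last two results assume a divergence bound. The property fails for divergence-free $W^{1,p}$ fields with $p<d$ [BCD, Km].
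* **Fields without derivatives.** For $d=1$, Gusev [Gu] proves uniqueness for bounded fields admitting an a.e. positive density, with one of the density and the solution bounded and the other integrable.

All the multidimensional classes above, including (LS), lie in $BD_{\rm loc}$: the symmetric gradient is a measure.

### 1.2 New results

Let $K\subset\mathbb R^d$ be a closed convex cone with nonempty interior $K^\circ$ and $K\cap(-K)=\{0\}$. Let $K^*$ be its dual cone. Write $x\le y$ if $y-x\in K$, and $x\ll y$ if $y-x\in K^\circ$. Our hypotheses, in distributions and for a.e. $t$, are
$$\partial_w(\nu\cdot b(t,\cdot))\ge0\quad\text{whenever }w\in K,\ \nu\in K^*,\ \nu\cdot w=0,\tag{Q}$$
$$\operatorname{div}b(t,\cdot)\ge-\lambda(t),\qquad 0\le\lambda\in L^1(0,T).\tag{D}$$
Condition (Q) is the classical quasimonotonicity condition of Müller, Kamke and Volkmann (see [HS]). For the orthant $K=[0,\infty)^d$, it says only that $\partial_jb^i\ge0$ for $i\ne j$. Thus (LS) implies (Q) and (D).

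Let $g_*$ and $g^*$ denote the essential lower and upper limits of $g$ in the space variable. Put
$$F(t,x)=\{\alpha:\ (\nu\cdot b)_*(t,x)\le\nu\cdot\alpha\le(\nu\cdot b)^*(t,x)\ \text{ for all }\nu\in K^*\}.$$
A *trajectory* is an absolutely continuous curve with $\dot\gamma\in F(t,\gamma)$ a.e. Every Filippov solution is a trajectory. For the orthant, Lemma 3 shows that this is exactly the differential inclusion of [LS1]. Finally, set
$$V(z)=|K\cap(z-K)|,\qquad \Lambda(s,t)=\int_s^t\lambda .$$

**Theorem 1.** Assume (G), (Q) and (D), and let $s\le t\le T$.

**(a)** A trajectory on $[s,T]$ starts from every point. If $\gamma,\gamma'$ are trajectories with $\gamma(s)\ll\gamma'(s)$, then $\gamma(t)\ll\gamma'(t)$ and
$$V(\gamma'(t)-\gamma(t))\ge e^{-\Lambda(s,t)}\,V(\gamma'(s)-\gamma(s)).$$

**(b)** The set $N_s$ of points from which more than one trajectory starts is covered by countably many Lipschitz hypersurfaces. For $x\notin N_s$, denote the trajectory by $\phi_{t,s}(x)$. These maps preserve order, satisfy $\phi_{t,s}\circ\phi_{s,r}=\phi_{t,r}$ off $N_r$, and form the unique regular Lagrangian flow. Moreover $(\phi_{t,s})_\#\mathcal L\le e^{\Lambda(s,t)}\mathcal L$.

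**(c)** For a.e. $x$, the trajectory from $(s,x)$ never meets any trajectory from any $(s,y)$ with $y\neq x$. The map $\phi_{t,s}$ has an a.e. differentiable representative, and $\det\nabla\phi_{t,s}\ge e^{-\Lambda(s,t)}$ a.e.

**(d)** Let $b_n$ satisfy (G), (Q), (D) with common bounds, let $F_n$ be the associated sets, and suppose $b_n\to b$ in space-time distributions. Let
$$\xi_n(t)=x_n+\int_s^t\alpha_n\,d\tau+w_n(t),\qquad\alpha_n(t)\in F_n(t,\xi_n(t)),$$
where $x_n\to x\notin N_s$ and the continuous paths $w_n$ tend uniformly to $0$. Then $\xi_n\to\phi_{\cdot,s}(x)$ uniformly.

The size of $N_s$ is optimal, as $b=(\operatorname{sgn}x_1,0,\dots,0)$ shows. Almost everywhere uniqueness fails without (D), for $b=\sqrt{|x|}$ on $\mathbb R$, and without (Q), by [Km]. Section 7 constructs a field satisfying (G), (Q), (D) that is **not in $BD_{\rm loc}$**, hence not in $BV_{\rm loc}$.

**Corollary 2.** Assume (G), (Q), (D), and let $1\le p<\infty$.

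**(a)** Let $\mu\ge0$ solve (CE), with $\mu_0(N_0)=0$ and $b\in F$ almost everywhere for $\mu_t\,dt$. Both conditions are automatic for absolutely continuous solutions. Then $\mu_t=(\phi_{t,0})_\#\mu_0$.

**(b)** For $f_0\in L^p_{\rm loc}$, the family $f_t=(\phi_{t,0})_\#f_0$ belongs to $C([0,T];L^p_{\rm loc})$, and
$$|f_t|=(\phi_{t,0})_\#|f_0|,\qquad (f_t\circ\phi_{t,0})\det\nabla\phi_{t,0}=f_0\ \text{ a.e.}$$
It is the only family of locally integrable functions with datum $f_0$ such that both $f$ and $|f|$ solve (CE).

**(c)** For $u_T\in L^p_{\rm loc}$, the function $u_t=u_T\circ\phi_{T,t}$ is the only $u\in C([0,T];L^p_{\rm loc})$ with terminal value $u_T$ and the following property: $h(u)\rho$ solves (CE) on $[s,T]$ for every $s$, every $h\in C_b(\mathbb R)$ and every bounded solution $\rho\ge0$ on $[s,T]$.

**(d)** For $b_n$ as in Theorem 1(d), the corresponding $u^n$ converge to $u$ in $C([0,T];L^p_{\rm loc})$, and $f^n_t\rightharpoonup f_t$ in $L^p_{\rm loc}$.

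Parts (b) and (c) answer questions 1 and 2. For general regularizations, question 3 has a negative answer. Take $d=1$, $f_0=1$ and $b_n=n^{-1}\sin(nx)\to0$. Then $f^n_t(x)=g(t,nx)$, where $g(t,\cdot)$ is smooth and periodic with $g(t,0)=e^{-t}$ and $g(t,\pi)=e^{t}$. So $f_t^n$ does not converge strongly for $t>0$.

The next theorem drops (D) altogether. Call a solution $\mu\ge0$ *admissible* if $\mu_t=\rho_t\mathcal L$ for a.e. $t$ and
$$\int_0^T\beta(t)\|\rho_t\|^2_{L^2(B_R)}\,dt<\infty\quad\text{for every }R.$$

**Theorem 3.** Assume only (G) and (Q).

**(a)** If two admissible solutions have the same absolutely continuous value at some time $s\in[0,T]$, they coincide on all of $[0,T]$. There is at most one regular Lagrangian flow, and it is essentially injective at each time.

**(b)** The exponent $2$ is sharp. For every $d$, with $K$ the orthant, there is a bounded field satisfying (Q) with two different nonnegative, compactly supported solutions in $L^{2,\infty}((0,3)\times\mathbb R^d)$ that have the same bounded initial datum.

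If $b$ also has a solution $\rho$ with $C^{-1}\le\rho\le C$, then bounded signed solutions $f$ are unique: apply (a) to $M\rho+f$ with $M$ large. An example is $b^i=a_i(x_i)g^i(t,x)$, where $1\le a_i\le2$ is merely measurable, and $g^i$ is bounded, independent of $x_i$ and nondecreasing in the other coordinates. Here $\rho=\prod_i a_i(x_i)^{-1}$.

**Theorem 4.** Let $K$ be the orthant and assume (G), (Q), (D). Suppose the $i$-th row $\sigma^i$ of $\sigma$ depends only on $(t,x_i)$, and $|\sigma(t,0)|+\operatorname{Lip}\sigma(t,\cdot)\le\ell(t)$ with $\ell\in L^2$. For $x$ outside countably many Lipschitz hypersurfaces, the problem
$$d\xi_t=\alpha_t\,dt+\sigma(t,\xi_t)\,dW_t,\qquad\alpha_t\in F(t,\xi_t),\qquad\xi_0=x,$$
has a pathwise unique strong solution $\Phi(x)$. For a.e. $x$, its drift is $b(t,\Phi_t(x))$. The operators $g\mapsto\mathbb E\,g(\Phi_t)$ are bounded on $L^q$ for $1<q<\infty$.

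The noise is that of [LS1], but their additional oscillation bound on $b$ is not needed. The nonlinear systems of [LS1] are not treated here.

### 1.3 Tools and notation

We use the following published results.

* **(T1)** An order-preserving function $\mathbb R^d\to\mathbb R$ is differentiable a.e. [ChC]. A general cone reduces to the orthant by a linear change of variables, since $K$ contains a simplicial cone.
* **(T2)** If $X$ is differentiable at each point of a measurable set $E$, then $\int_E|\det\nabla X|=\int\#(E\cap X^{-1}(y))\,dy$ [Fe, 3.1.8 and 3.2.3].
* **(T3)** A nonnegative solution of a continuity equation with constant finite mass and integrable velocity has the form $(e_t)_\#\eta$. Here $e_t(\gamma)=\gamma(t)$, and $\eta$ is a finite measure on integral curves. This is Ambrosio's superposition principle [AC].

Fix $\omega\in K^\circ$ with $\overline B_2(\omega)\subset K^\circ$, and a basis $\nu_1,\dots,\nu_d$ of $\mathbb R^d$ contained in $K^*$. Testing with this basis gives
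$$p\le y\le q\ \Longrightarrow\ |y-p|\le C|q-p|,\tag{1}$$
and $|\alpha|\le C\beta(t)(1+|x|)$ for $\alpha\in F(t,x)$. By Grönwall's lemma, the trajectories meeting a given ball are uniformly bounded and equicontinuous. The spatial mollifications $b^\delta$, $\delta\le1$, inherit (Q), (D), and (G) with $2\beta$.

## 2. The volume of order intervals

Let $n(w)$ be the inner unit normal to $K$, defined for $\mathcal H^{d-1}$-a.e. $w\in\partial K$. Since $K$ is a convex cone, $n(w)\in K^*$ and $n(w)\cdot w=0$.

**Lemma 1.** The function $V$ is continuous, $d$-homogeneous, and positive exactly on $K^\circ$. It is $C^1$ on $K^\circ$, with
$$\nabla V(z)=\int_{\partial K\cap(z-K)}n(w)\,d\mathcal H^{d-1}(w)\in K^*.\tag{2}$$
Every interior point of $K^*$ is a positive multiple of some $\nabla V(z)$.

*Proof.* We have $V=1_K*1_K$. By (1), only a bounded part of $K$ matters when $z$ is bounded. This gives continuity, and (2) in distributions. Homogeneity and positivity on $K^\circ$ are clear. If $z\notin K^\circ$, then $K\cap(z-K)$ is empty or lies in a supporting hyperplane of $K$.

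For $z\in K^\circ$, the set $\partial K\cap(z-\partial K)$ is $\mathcal H^{d-1}$-null. Indeed, two Lipschitz hypersurfaces have the same tangent plane at almost every common point. At such a point $n(w)=\pm n(z-w)$, so $n(w)\cdot z=0$, which is impossible for $z\in K^\circ$. Dominated convergence now shows that (2) is continuous on $K^\circ$.

For the last claim, maximize $\log V(z)-\nu\cdot z$ over $K^\circ$. This function tends to $-\infty$ at $\partial K$ and at infinity. ∎

In Lemmas 2 and 3, we fix a time at which (G), (Q), (D) hold and omit it from the notation.

**Lemma 2.** If $z=x'-x\in K^\circ$, $\alpha\in F(x)$ and $\alpha'\in F(x')$, then
$$\nabla V(z)\cdot(\alpha'-\alpha)\ge-\lambda V(z).\tag{3}$$

For the orthant, $V(z)=\prod z_i$, and (3) reads $\sum_i(\alpha'_i-\alpha_i)/z_i\ge-\lambda$.

*Proof.* Suppose first that $b$ is smooth. Apply the divergence theorem on $I=(x+K)\cap(x'-K)$. The two parts of its boundary overlap in a null set, so
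$$-\lambda V(z)\le\int_I\operatorname{div}b=\int_{\partial K\cap(z-K)}n(w)\cdot\big(b(x'-w)-b(x+w)\big)\,d\mathcal H^{d-1}(w).$$
By (Q), $n(w)\cdot b(x'-w)\le n(w)\cdot b(x')$ and $n(w)\cdot b(x+w)\ge n(w)\cdot b(x)$. So the right side is at most $\nabla V(z)\cdot(b(x')-b(x))$.

For general $b$, mollification gives this inequality at all Lebesgue points $y\ll y'$. Put $\nu=\nabla V(z)$. Choose Lebesgue points $y\to x$ and $y'\to x'$ with $\nu\cdot b(y)\to(\nu\cdot b)^*(x)$ and $\nu\cdot b(y')\to(\nu\cdot b)_*(x')$. Since $\nabla V$ is continuous and $b$ is locally bounded,
$$(\nu\cdot b)_*(x')-(\nu\cdot b)^*(x)\ge-\lambda V(z).$$
This implies (3). ∎

Next we describe $F$ by inequalities that are linear in $b$, in the spirit of Minty's trick for monotone operators.

**Lemma 3.** We have $\alpha\in F(x)$ if and only if, for both signs,
$$\pm\nabla V(z)\cdot\big(b(x\pm z)-\alpha\big)\ge-\lambda V(z)\quad\text{for a.e. }z\in K^\circ.\tag{4}$$
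At Lebesgue points, $F(x)=\{b(x)\}$. For the orthant, $F(x)=\prod_i[(b^i)_*(x),(b^i)^*(x)]$.

*Proof.* At Lebesgue points $b(y)\in F(y)$, so Lemma 2 shows that (4) is necessary.

Conversely, assume (4). Fix $z_0\in K^\circ$ and put $\nu=\nabla V(z_0)$. Set $z=r\zeta$ in (4), divide by $r^{d-1}$, and average over $\zeta\in B_\kappa(z_0)$. The plus sign gives
$$\nu\cdot\alpha\le\frac1{|B_\kappa|}\int_{B_\kappa(z_0)}\nu\cdot b(x+r\zeta)\,d\zeta+O(r)+o_{\kappa\to0}(1).$$
Let $r\to0$ and then $\kappa\to0$. We get $\nu\cdot\alpha\le(\nu\cdot b)^*(x)$, and $\nu\cdot\alpha\le\nu\cdot b(x)$ if $x$ is a Lebesgue point. The minus sign gives the matching lower bounds. By Lemma 1 and continuity in $\nu$, these bounds hold on all of $K^*$. This proves the first two claims.

For the orthant, $F(x)$ is clearly contained in the box. Let $\alpha$ lie in the box, and translate so that $x=0$. We prove (4) with the plus sign; the other sign follows by considering $-b(-\cdot)$. Let $M$ bound $|b|$ on a large ball. Apply (3) to a Lebesgue point $p\gg0$ and to Lebesgue points $y\to0$ with $b^i(y)\to(b^i)^*(0)$. This gives
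$$b^i(p)\ge\alpha_i-p_i\Big(\lambda+2M\sum_{j\ne i}p_j^{-1}\Big).$$
Fix a Lebesgue point $z\gg0$, and let $0<\delta<h/2$ be small. Apply the divergence theorem to $b^\delta$ on $\prod_i[h,z_i]$. On the face $p_i=z_i$, (Q) gives $b^{\delta,i}(p)\le b^{\delta,i}(z)$. On the face $p_i=h$, the last display gives
$$b^{\delta,i}(p)\ge\alpha_i-2h\Big(\lambda+4M\sum_{j\ne i}p_j^{-1}\Big).$$
Hence, with $\mathbf 1=(1,\dots,1)$,
$$-\lambda V(z-h\mathbf 1)\le\nabla V(z-h\mathbf 1)\cdot(b^\delta(z)-\alpha)+O(h\log(1/h)).$$
Let $\delta\to0$ and then $h\to0$. ∎

**Lemma 4.** Let $b_n\to b$ as in Theorem 1(d). Suppose continuous paths $\xi_n\to\xi$ and absolutely continuous paths $A_n\to A$ converge uniformly, with $\dot A_n\in F_n(t,\xi_n)$ a.e. Then $A$ is absolutely continuous and $\dot A\in F(t,\xi)$ a.e.

*Proof.* Since $|\dot A_n|\le C\beta$, the limit $A$ is absolutely continuous. Take $0\le\psi\in C_c(K^\circ)$ and $t_1<t_2$. By (4),
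$$\pm\int_{t_1}^{t_2}\!\!\int\psi\nabla V\cdot\big(b_n(t,\xi_n(t)\pm z)-\dot A_n(t)\big)\,dz\,dt\ge-\Lambda(t_1,t_2)\int\psi V.$$
By (G), $b_n\rightharpoonup b$ weakly in $L^1([0,T]\times B_R)$ for every $R$. The test functions $(\psi\nabla V)(\pm(y-\xi_n(t)))$ converge uniformly. So the inequality passes to the limit.

Differentiating in $t_2$, for a countable dense family of $\psi$, gives (4) for $\alpha=\dot A(t)$ and $x=\xi(t)$ at a.e. $t$. Apply Lemma 3. ∎

## 3. Ordered families of curves

Call a family $\Gamma\subset C([s,t];\mathbb R^d)$ *ordered* if, for all $\gamma,\gamma'\in\Gamma$ and $\tau\le\tau'$,
$$\gamma(\tau)\ll\gamma'(\tau)\ \Longrightarrow\ \gamma(\tau')\le\gamma'(\tau').$$

**Lemma 5.** Let $\Gamma$ be ordered. Suppose that it is uniformly bounded, or that it contains a curve starting from every point.

**(i)** Outside countably many Lipschitz hypersurfaces, each point is the initial point of at most one curve of $\Gamma$.

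**(ii)** There is an a.e. differentiable map $X$ such that $\gamma(t)=X(\gamma(s))$ whenever $\gamma\in\Gamma$ and $X$ is continuous at $\gamma(s)$.

**(iii)** Let $\eta$ be a finite measure concentrated on $\Gamma$, with $(e_s)_\#\eta$ and $(e_t)_\#\eta$ absolutely continuous. Suppose that $\eta\otimes\eta$-a.e. pair satisfies
$$\gamma(s)\ll\gamma'(s)\ \Longrightarrow\ \gamma(\tau)\ll\gamma'(\tau)\quad\text{for all }\tau\in[s,t].\tag{5}$$
Then, for $\eta$-a.e. $\gamma$, we have $\det\nabla X(\gamma(s))>0$, and every $\xi\in\Gamma$ with $\xi(t)=\gamma(t)$ has $\xi(s)=\gamma(s)$.

*Proof.* Define $X$ by
$$\nu_k\cdot X(x)=u_k(x):=\sup\{\nu_k\cdot\gamma(t):\gamma\in\Gamma,\ \gamma(s)\ll x\}.$$
In the bounded case, an empty supremum means $\inf_\Gamma\nu_k\cdot\gamma(t)$. If $\gamma\in\Gamma$ starts at $x$, then
$$u_k(x)\le\nu_k\cdot\gamma(t)\le u_k(x+h\omega)\qquad(h>0).$$
The functions $u_k$ are finite and order-preserving. With (T1), this proves (ii).

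Each discontinuity of $u_k$ lies on the boundary of $U=\{u_k>q\}$ for some rational $q$. Since $U+K\subset U$, this boundary is a Lipschitz graph over $\omega^\perp$. Applying this with $t$ replaced by each rational time in $[s,t]$ proves (i).

For (iii) we use the Brouwer degree, as in the invertibility theory of nonlinear elasticity [MS].

*Choice of a good curve.* Let $E=\operatorname{supp}(e_s)_\#\eta$. Sample a sequence of curves independently from the normalized measure $\eta$. Almost surely this gives a countable family $\Gamma_0\subset\Gamma$ such that:

* all pairs in $\Gamma_0$ satisfy (5);
* the initial points form a dense subset $D$ of $E$;
* $X$ is continuous at each point of $D$.

By (T2), $X$ maps its differentiability points with $\det\nabla X=0$ into a null set. Both marginals are absolutely continuous. Hence, for $\eta$-a.e. $\gamma$, the point $x=\gamma(s)$ is a density point of $E$ at which $X$ has an invertible differential $P$. Fix such a $\gamma$, and let $\xi\in\Gamma$ satisfy $\xi(t)=\gamma(t)=X(x)$.

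*A continuous interpolation.* Since $x$ is a density point, we can choose $a=a(r)=o(r)$ with $a>\sup_{z\in B_{2r}(x)}\operatorname{dist}(z,D)$. Cover $\overline B_r(x)$ by finitely many balls $B_a(\gamma_k(s))$ with $\gamma_k\in\Gamma_0$. Take a subordinate partition of unity $(\chi_k)$ and set
$$H_\tau(z)=\sum_k\chi_k(z)\gamma_k(\tau).$$
This map is continuous in $(\tau,z)$, and $|H_s(z)-z|\le a$.

For $z\in\overline B_r(x)$, choose $\gamma^\pm\in\Gamma_0$ with $|\gamma^\pm(s)-(z\pm a\omega)|<a$. By the choice of $\omega$, we have $\gamma^-(s)\ll\gamma_k(s)\ll\gamma^+(s)$ whenever $\chi_k(z)\neq0$. Therefore (5) gives
$$\gamma^-(\tau)\ll H_\tau(z)\ll\gamma^+(\tau)\quad\text{for all }\tau.\tag{6}$$
Since $\gamma^\pm(t)=X(\gamma^\pm(s))$, differentiability at $x$ and (1) give, uniformly in $z$,
$$\gamma^-(t)\le y\le\gamma^+(t)\ \Longrightarrow\ y=X(x)+P(z-x)+o(r).\tag{7}$$

*The degree.* Suppose $H_\tau(z)=\xi(\tau)$ for some $\tau$ and some $z\in\partial B_r(x)$. Since $\Gamma$ is ordered, (6) implies $\gamma^-(t)\le\xi(t)\le\gamma^+(t)$. Then (7) gives $P(z-x)=o(r)$, which is false for small $r$.

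So $\deg(H_\tau-\xi(\tau),B_r(x),0)$ is defined and independent of $\tau$. At $\tau=t$ it equals $\operatorname{sgn}\det P$, by (6) and (7). At $\tau=s$, for small $r$, it equals $0$ if $\xi(s)\ne x$ and $1$ if $\xi(s)=x$. Hence $\xi(s)=x$. Taking $\xi=\gamma$ gives $\det P>0$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* **(a)** The classical trajectories of $b^\delta$ from $(s,x)$ are precompact, and their limits are trajectories by Lemma 4. Let $Z=\gamma'-\gamma$. While $Z\in K^\circ$, Lemma 2 gives $\frac d{dt}V(Z)\ge-\lambda V(Z)$. Since $V$ vanishes on $\partial K$, the curve $Z$ never reaches $\partial K$, and the estimate follows.

In particular, the family of all trajectories is ordered. Lemma 5(i) gives the assertion about $N_s$.

**(d)** By Grönwall's lemma and Arzelà–Ascoli, the paths $A_n=\xi_n-w_n$ are precompact. By Lemma 4, every limit is a trajectory from $x$, and there is only one.

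**(b)** By (d) with $b_n=b$, the map $\phi_{\cdot,s}$ is continuous off $N_s$. If $x\le y$ both lie outside $N_s$, apply (a) to $x\ll y+h\omega$ and let $h\to0$. This proves order preservation. Trajectories can be concatenated, which gives the composition law.

The flows of $b^\delta$ have Jacobian at least $e^{-\Lambda}$ and converge to $\phi$ off $N_s$. Fatou's lemma gives $\int g\circ\phi_{t,s}\le e^{\Lambda(s,t)}\int g$ for $0\le g\in C_c$, which is the compression bound.

By Lemma 3, $F=\{b\}$ outside a null subset of space-time. Almost every curve of a flow with bounded compression spends zero time in that set. Thus $\phi$ is a regular Lagrangian flow. Any other regular Lagrangian flow consists of trajectories, so it equals $\phi$ a.e.

**(c)** Apply Lemma 5(iii) to the family of all trajectories on $[s,t]$, with $\eta$ the image of $\mathcal L|_{B_R}$ under $\phi_{\cdot,s}$. A trajectory that meets $\phi_{\cdot,s}(x)$ can be continued along it until time $T$. So the case $t=T$ proves the first claim.

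For each $t$, we obtain a Borel set of full measure on which $\phi_{t,s}$ is injective and has a differential with positive determinant. For Borel subsets $E$ of this set, (T2) and the compression bound give
$$|E|\le e^{\Lambda(s,t)}|\phi_{t,s}(E)|=e^{\Lambda(s,t)}\int_E\det\nabla\phi_{t,s}.\qquad∎$$

We need a local form of (T3).

**Lemma 6.** Assume (G), and let $\mu\ge0$ solve (CE). Given $s$ and $R$, there is a finite measure $\eta$ on integral curves of $b$ such that $(e_s)_\#\eta=\mu_s|_{B_R}$ and $(e_t)_\#\eta\le\mu_t$ for all $t$. Equality holds on a ball $B_{r(R)}$, where $r(R)\to\infty$ as $R\to\infty$.

*Proof.* Choose $R'$ so that integral curves meeting $B_R$ stay in $B_{R'-1}$. Take $0\le\chi\in C_c^\infty$ with $\chi=1$ on $B_{R'}$. Put $U=\{\chi>0\}$ and $\Psi(x)=(\chi(x)x,\chi(x))\in\mathbb R^{d+1}$. Then $\Psi$ is injective on $U$, and both $\Psi$ and $\nabla\Psi$ vanish off $U$.

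With $m=\sup_t\mu_t(U)$, the measures
$$\Psi_\#(\mu_t|_U)+(m-\mu_t(U))\delta_0$$
have mass $m$. Testing (CE) with $g\circ\Psi-g(0)$ shows that they solve the continuity equation whose velocity at $\Psi(x)$ is $\nabla\Psi(x)b(t,x)$.

Apply (T3). The resulting curves stay in the compact set $\Psi(\mathbb R^d)$. On its relatively open subset $B_{R'}\times\{1\}$, the velocity is $(b,0)$. Keep the curves that lie in $B_R\times\{1\}$ at time $s$, and project them to $\mathbb R^d$. Finally, choose $r(R)$ so that integral curves meeting $B_{r(R)}$ stay in $B_R$. ∎

*Proof of Corollary 2.* **(a)** Take $\eta$ from Lemma 6 with $s=0$. Almost all of its curves are trajectories starting outside $N_0$. So $(e_t)_\#\eta=(\phi_{t,0})_\#(\mu_0|_{B_R})$. Let $R\to\infty$. The same argument works from any initial time.

**(b)** By Theorem 1(b), pushforwards solve (CE) and obey uniform local $L^p$ bounds. By Theorem 1(c), the pushforwards of $f_0^+$ and $f_0^-$ are mutually singular. This gives the first identity, and (T2) gives the second. Conversely, if $f$ and $|f|$ are solutions, then so are $f^\pm$, and (a) identifies them.

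For continuity in time, by density we may assume that $f_0$ is bounded with compact support. For $s<t$,
$$\|f_t\|_2^2=\int\frac{f_s^2}{\det\nabla\phi_{t,s}}.$$
As $t-s\to0$, we have $\det\nabla\phi_{t,s}\ge1-o(1)$. Injectivity gives $\int_{B_R}\det\nabla\phi_{t,s}\le|B_{R+o(1)}|$. So the determinant tends to $1$ in $L^1_{\rm loc}$, and $\|f_t\|_2$ is continuous. Together with weak continuity, this gives continuity in $L^2$, and hence in $L^p$.

**(d)** Let $s_n\to s$. Theorem 1(d), applied to $b_n1_{t\ge s_n}\to b1_{t\ge s}$, gives $\phi^n_{T,s_n}\to\phi_{T,s}$ a.e. The compression bound and the density of continuous functions then give $u^n_{s_n}\to u_s$ in $L^p_{\rm loc}$. This proves uniform convergence and, taking $b_n=b$, continuity of $u$. The statement about $f^n_t$ follows by duality.

**(c)** By (a), $\rho_t=(\phi_{t,s})_\#\rho_s$. If $u_t=u_T\circ\phi_{T,t}$, then $h(u_t)\rho_t=(\phi_{t,s})_\#(h(u_s)\rho_s)$, which is a solution.

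Conversely, suppose $u$ has the stated property. Take $\rho_t=(\phi_{t,s})_\#1$ and $h=\pi/2+\arctan$. By (a),
$$(\phi_{T,s})_\#h(u_s)=h(u_T)\rho_T=(\phi_{T,s})_\#h(u_T\circ\phi_{T,s}).$$
The pushforward is injective by (b), so $u_s=u_T\circ\phi_{T,s}$. ∎

## 5. Proof of Theorem 3

### 5.1 Uniqueness

Without (D), individual trajectories can violate the order. We show that almost every pair still respects it.

**Lemma 7.** Assume (G) and (Q). Let $\eta$ be a finite measure on integral curves staying in $B_R$. Suppose $(e_t)_\#\eta=\rho_t\mathcal L$ for a.e. $t$, with $\int\beta\|\rho_t\|_2^2\,dt<\infty$. Then, for $\eta\otimes\eta$-a.e. pair and all $\tau\le\tau'$,
$$\gamma(\tau)\ll\gamma'(\tau)\ \Longrightarrow\ \gamma(\tau')\ll\gamma'(\tau').$$
Moreover, $\operatorname{supp}\eta$ is an ordered family.

*Proof.* Let $k$ be a smooth probability density supported in $K^\circ\cap B_1$. Put $k_\varepsilon=\varepsilon^{-d}k(\cdot/\varepsilon)$ and $\theta_\varepsilon=1_K*k_\varepsilon$. Then $\theta_\varepsilon=0$ off $K^\circ$. For each $z\in K^\circ$, we have $\theta_\varepsilon(z)=1$ when $\varepsilon$ is small. Also
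$$\nabla\theta_\varepsilon(z)=\int_{\partial K}n(w)k_\varepsilon(z-w)\,d\mathcal H^{d-1}(w).$$
Define
$$L_\varepsilon(\gamma,\gamma')=\int_0^T\Big(\frac d{dt}\theta_\varepsilon(\gamma'-\gamma)\Big)_-dt.$$
Writing $\gamma(t)=x$ and $\gamma'(t)=x+y+w$, we bound $\iint L_\varepsilon\,d\eta\,d\eta$ by
$$\int_0^T\!\!\int_{\partial K\cap B_{2R+1}}\iint k_\varepsilon(y)\Big(n(w)\cdot\big[b(t,x+y+w)-b(t,x)\big]\Big)_-\rho_t(x)\rho_t(x+y+w)\,dx\,dy\,d\mathcal H^{d-1}(w)\,dt.$$
For fixed $w$ and $y$, condition (Q) gives $n(w)\cdot b(t,x+y+w)\ge n(w)\cdot b(t,x+y)$ for a.e. $x$. By Cauchy–Schwarz,
$$\iint L_\varepsilon\,d\eta\,d\eta\le C_R\int_0^T\|\rho_t\|_2\int k_\varepsilon(y)\,\big\|\big(b(t,\cdot+y)-b(t,\cdot)\big)\rho_t\big\|_2\,dy\,dt.$$
For a.e. $t$, the inner norm tends to $0$ as $y\to0$, because translates of $b(t,\cdot)$ converge locally in measure and are locally uniformly bounded. The time integrand is at most $C\beta\|\rho_t\|_2^2$. So $L_\varepsilon\to0$ in $L^1(\eta\otimes\eta)$, and a.e. along a subsequence.

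For such a pair, $\gamma(\tau)\ll\gamma'(\tau)$ implies
$$\theta_\varepsilon(\gamma'(\tau')-\gamma(\tau'))\ge1-L_\varepsilon>0$$
for small $\varepsilon$ in the subsequence. This proves the first claim.

The pairs violating the definition of an ordered family form an open set of measure zero. That set therefore misses $\operatorname{supp}\eta\times\operatorname{supp}\eta$. ∎

*Proof of Theorem 3(a).* Let $\mu,\tilde\mu$ be the two solutions, and take $\eta,\tilde\eta$ from Lemma 6 at time $s$. Lemma 7 applies to $\eta+\tilde\eta$.

Restrict the curves to $[s,T]$. By Lemma 5(i), $e_s$ is injective on a Borel set of full $(\eta+\tilde\eta)$-measure. Since $(e_s)_\#\eta=(e_s)_\#\tilde\eta$, the two restricted measures coincide.

Next restrict the curves to $[\tau,s]$, where $\mu_\tau$ and $\tilde\mu_\tau$ are absolutely continuous. By Lemma 5(i) and (iii), $e_s$ is again injective on a set of full measure. So these restricted measures also coincide.

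Letting $R\to\infty$ gives $\mu_t=\tilde\mu_t$ for a.e. $t$, hence for all $t$ by continuity.

Given two regular Lagrangian flows, apply Lemma 7 to the sum of the path measures they induce from $\mathcal L|_{B_R}$. Lemma 5(i) gives uniqueness, and Lemma 5(iii) gives essential injectivity. ∎

### 5.2 Sharpness

*Proof of Theorem 3(b).* It suffices to treat $d=1$. For larger $d$, use the field $(b(t,x_1),0,\dots,0)$ and multiply the densities by $1_{(0,1)^{d-1}}$. We make two streams pass through each other, using a staircase laminate in the style of [CFM]. We work in the $(t,x)$-plane and put $\mathcal C=\{(g_1,g_2):|g_1|<2g_2\}$.

*The basic step.* Let $U$ be bounded and open, let $h$ be affine with gradient $g\in\mathcal C$, and let $\kappa>0$. We claim there is a Lipschitz function $h'$ such that:

* $h'=h$ off $U$, and $|h'-h|\le\kappa$;
* $h'$ is affine on each of countably many disjoint open sets filling $U$ up to a null set;
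* $\nabla h'=0$ on half of the area of $U$;
* on the other half, $\nabla h'\in\mathcal C$ and $|\nabla h'|\le(2+\kappa)|g|$.

Choose orthonormal coordinates in which $h=|g|y_1+\text{const}$. On the rhombus $|y_1|+|y_2|/L<1$, replace $y_1$ by
$$\operatorname{sgn}(y_1)\,\big(2|y_1|+|y_2|/L-1\big)_+.$$
This function equals $y_1$ on the boundary. Its gradient is $0$ on half the rhombus and $(2,\pm1/L)$ on four triangles. Take $L$ large, and use Vitali's theorem to fill $U$ with small disjoint homothetic rhombi. This proves the claim.

*The iteration.* Let $\psi(r)=\min(r_+,1)$, and start with
$$H_1=\psi(x-t),\qquad H_2=\psi(x+t-3).$$
Both gradients are nonzero only on a square $U_0\subset\{1<t<2\}$, where they lie in $\mathcal C$.

At stage $n\ge1$, the set $U_{n-1}$ is a disjoint union of open pieces on which both functions are affine with gradients in $\mathcal C$. On each piece apply the basic step with $\kappa=2^{-n}$, to $H_1$ if $n$ is odd and to $H_2$ if $n$ is even. Let $U_n$ be the union of the new pieces on which the modified gradient is nonzero.

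Then $|U_n|=2^{-n}|U_0|$, and after stage $n$ both gradients are bounded by $C2^{n/2}$. The functions therefore converge uniformly and in $W^{1,1}_{\rm loc}$. Call the limits $H_1,H_2$ again. Their gradients agree a.e. off $U_n$ with those of stage $n$, so
$$|\{|\nabla H_k|>C2^{n/2}\}|\le2^{-n}|U_0|.$$
Thus $\nabla H_k\in L^{2,\infty}((0,3)\times\mathbb R)$. Almost everywhere, both gradients lie in $\mathcal C\cup\{0\}$ and at least one vanishes.

*The two solutions.* Put $b=-\partial_tH_k/\partial_xH_k$ where $\nabla H_k\ne0$, and $b=0$ elsewhere. Then $|b|\le2$, and (Q) is vacuous for $d=1$. The equation $\partial_tH+b\,\partial_xH=0$ holds a.e. for both
$$H=H_1\qquad\text{and}\qquad H=\min(H_1+H_2,1).$$
Both functions are continuous and nondecreasing in $x$. So in each case $\mu_t=\partial_xH(t,\cdot)$ is a nonnegative solution of (CE), supported in $[0,4]$, with density in $L^{2,\infty}$. Both solutions start from $1_{(0,1)}$. At $t=3$, the first equals $1_{(3,4)}$ and the second equals $1_{(0,1)}$. ∎

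## 6. Proof of Theorem 4

**Comparison.** Let $\xi,\xi'$ be solutions driven by the same $W$, with $\xi_0\ll\xi'_0$, and put $Z=\xi'-\xi$. The structure of $\sigma$ gives
$$dZ_i=(\alpha_i'-\alpha_i)\,dt+Z_i\,c_i\cdot dW,\qquad|c_i|\le\ell.$$
Until $Z$ leaves $K^\circ$, Itô's formula and (3) give
$$\sum_i\log Z_i(t)\ge\sum_i\log Z_i(0)-\int_0^t\Big(\lambda+\frac d2\ell^2\Big)d\tau+\sum_i\int_0^tc_i\cdot dW.$$
Almost surely, both $Z$ and the right side are bounded on $[0,T]$. Hence $\xi_t\ll\xi_t'$ for all $t$.

**Weak existence.** Let $\Phi^\delta(x)$ solve the SDE with mollified coefficients $b^\delta,\sigma^\delta$. Linear growth gives the usual moment bounds and tightness. Apply Skorokhod's representation and the convergence of stochastic integrals, as in [IW, Chapter IV]. Lemma 4, applied pathwise, shows that the limiting drift lies in $F$. So every limit is a weak solution.

**Pathwise uniqueness.** By the Yamada–Watanabe construction [IW, Chapter IV], weak solutions can be coupled on one filtered space with a common $W$, conditionally independently given $W$. Define
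$$u^i_t(x)=\sup\{\mathbb E\,\xi^i_t:\ \xi\text{ is a weak solution from some }y\ll x\}.$$
These functions are order-preserving, and finite by comparison. As in Lemma 5, outside countably many Lipschitz hypersurfaces they are continuous for all $i$ and all rational $t$.

Let $x$ be such a continuity point, and let $\xi,\xi'$ be two solutions from $x$ on the same space. Couple this pair with solutions $\xi^\pm$ from $x\pm h\mathbf 1$. For rational $t$, comparison gives
$$\mathbb E|\xi^i_t-\xi'^i_t|\le\mathbb E\,\xi^{+,i}_t-\mathbb E\,\xi^{-,i}_t\le u^i_t(x+2h\mathbf 1)-u^i_t(x-h\mathbf 1).$$
The right side tends to $0$ with $h$, so $\xi=\xi'$. The Yamada–Watanabe argument now gives a strong solution $\Phi(x)$ and uniqueness in law. In particular, $\Phi^\delta(x)\to\Phi(x)$ in law.

**The $L^q$ bound.** After cutting off $b^\delta,\sigma^\delta$ outside $B_n$, the SDE generates a flow of diffeomorphisms [Ku]. Let $O_x$ be the event that the path from $x$ stays in $B_n$ until time $t$. On this event the Jacobian is
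$$J=\exp\Big(\int_0^t\operatorname{div}b^\delta\,d\tau+\sum_i\int_0^t\partial_i\sigma^{\delta,i}\cdot dW-\frac12\sum_i\int_0^t|\partial_i\sigma^{\delta,i}|^2d\tau\Big),$$
with the coefficients evaluated along the path. By (D) and the bound on $\sigma$, we have $\mathbb E[1_{O_x}J^{-1/(q-1)}]\le C_q$, uniformly in $x,n,\delta$. For $0\le g\in C_c$, Hölder's inequality and a change of variables give
$$\int\big(\mathbb E[1_{O_x}g(\Phi^\delta_t(x))]\big)^qdx\le C\,\mathbb E\int1_{O_x}g(\Phi^\delta_t(x))^qJ\,dx\le C\|g\|_q^q.$$
Let $n\to\infty$ and then $\delta\to0$, using Fatou's lemma.

By duality, for $0\le f\in L^{q'}$ the measure $\int f(x)\operatorname{Law}(\Phi_t(x))\,dx$ has a density with $L^{q'}$ norm at most $C\|f\|_{q'}$. This extends the bound to all of $L^q$. It also shows that, for a.e. $x$, the process spends zero time in the null set where $F\ne\{b\}$. ∎

## 7. A field outside $BD$

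**Proposition 5.** For $d=2$ and $K$ the orthant, there is a continuous autonomous field satisfying (G), (Q) and $\operatorname{div}b\ge0$ such that $\partial_1b^1$ is not a locally finite measure.

Appending zero components gives examples for every $d\ge2$. Adding $(\operatorname{sgn}(x_1+x_2),0)$ gives a discontinuous example with singular divergence.

*Proof.* We again use a staircase construction as in [CFM]. Start with $b_0(x,y)=(x+y,x)$ and $U_0=(0,1)^2$. Inductively, $b_n$ is Lipschitz and satisfies (Q) and $\operatorname{div}b_n\ge0$. The set $U_n$ is a finite disjoint union of open rectangles on which
$$\nabla b_n=\begin{pmatrix}p_n&1\\1&q_n\end{pmatrix},\qquad p_n,q_n\ge0,\qquad p_n+q_n=2^n.$$

Suppose $n$ is even. On each rectangle $I\times J$ of $U_n$, add to the first component the function
$$w(x,y)=\min\{S(x),\operatorname{dist}(y,\partial J)\}.$$
Here $S\ge0$ is a sawtooth that vanishes at the endpoints of $I$, has slopes $\pm2^n$, and has height $\kappa\le2^{-n}$. The function $w$ vanishes on the boundary of the rectangle, and satisfies $|\partial_yw|\le1$ and $\partial_xw\ge-2^n$. So (Q) and the sign of the divergence are preserved.

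Where $\operatorname{dist}(y,\partial J)>\kappa$, we have $w=S(x)$. Up to null sets, this region splits into two unions of open rectangles of equal area:

* On $U_{n+1}$, the slope is $+2^n$. There $p_{n+1}=p_n+2^n$ and $q_{n+1}=q_n$.
* On $W_n$, the slope is $-2^n$. There $\partial_xb^1_{n+1}=-q_n$, and the field is never modified again.

For odd $n$, exchange the two variables and the two components. Choose the heights so small that $|U_{n+1}|=|W_n|\ge2^{-n-2}$ for all $n$.

The fields $b_n$ converge uniformly to a field $b$ satisfying (G), (Q) and $\operatorname{div}b\ge0$. For even $n\ge2$, the preceding step gives $q_n\ge2^{n-1}$. Hence
$$\int_{W_n}|\partial_xb^1|\ge\frac18.$$
The sets $W_n\subset(0,1)^2$ are open and disjoint, so $\partial_xb^1$ is not a locally finite measure. ∎

## References

[A] L. Ambrosio, Transport equation and Cauchy problem for BV vector fields, *Invent. Math.* 158 (2004).

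[ABRV] L. Ambrosio, S. Bianchini, F. Renzi, F. Vitillaro, Non-branching properties of Regular Lagrangian Flows and well posedness of the continuity equation in the class of nonnegative solutions, arXiv:2610.17129.

[AC] L. Ambrosio, G. Crippa, Continuity equations and ODE flows with non-smooth velocity, *Proc. Roy. Soc. Edinburgh A* 144 (2014).

[BB] S. Bianchini, P. Bonicatto, A uniqueness result for the decomposition of vector fields in $\mathbb R^d$, *Invent. Math.* 220 (2020).

[BCD] E. Bruè, M. Colombo, C. De Lellis, Positive solutions of transport equations and classical nonuniqueness of characteristic curves, *Arch. Ration. Mech. Anal.* 240 (2021).

[CC] L. Caravenna, G. Crippa, A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation, *Comm. PDE* 46 (2021).

[CFM] S. Conti, D. Faraco, F. Maggi, A new approach to counterexamples to $L^1$ estimates, *Arch. Ration. Mech. Anal.* 175 (2005).

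[ChC] Y. Chabrillac, J.-P. Crouzeix, Continuity and differentiability properties of monotone real functions of several real variables, *Math. Programming Study* 30 (1987).

[CS] R. Colombo, M. Sorella, On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields, arXiv:2612.02149.

[DL] R. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[Gu] N. Gusev, On the one-dimensional continuity equation with a nearly incompressible vector field, arXiv:1610.08848.

[H] L. Huysmans, The sharp well-posedness threshold for transport and applications to fluid equations, arXiv:2612.05928.

[HS] M. Hirsch, H. Smith, Monotone dynamical systems, in *Handbook of Differential Equations: Ordinary Differential Equations* II, Elsevier, 2005.

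[IW] N. Ikeda, S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.

[Km] A. Kumar, Nonuniqueness of trajectories on a set of full measure for Sobolev vector fields, *Arch. Ration. Mech. Anal.* 248 (2024).

[Ku] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

[LS1] P.-L. Lions, B. Seeger, Linear and nonlinear transport equations with coordinate-wise increasing velocity fields, *Ann. Inst. H. Poincaré C* 42 (2025), 971–1036. Numbering and open questions refer to arXiv:2307.05819.

[LS2] P.-L. Lions, B. Seeger, Transport equations and flows with one-sided Lipschitz velocity fields, arXiv:2306.13288.

[MS] S. Müller, S. Spector, An existence theory for nonlinear elasticity that allows for cavitation, *Arch. Ration. Mech. Anal.* 131 (1995).
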